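\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate,url,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{Functorial monomialization for logarithmically regular morphisms}
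\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proposition 1.2.1 of \cite{ATW25} monomializes the centers of relative principalization compatibly with regular base change, provided $X\to B$ is proper and integral and $B$ is regular. We remove these three hypotheses and allow any logarithmically regular morphism in characteristic 0, of finite type or not. Our modification of $B$ commutes with every \emph{saturated logarithmically regular} base change, and is unchanged by exact logarithmically regular covers of $X$. Examples show that functoriality cannot be extended to non-flat, or to ramified, logarithmically \'etale base changes. We deduce functorial relative principalization and logarithmically smooth reduction without properness.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setup}
Schemes and Deligne--Mumford stacks are noetherian, quasi-excellent and of characteristic 0, and we only consider base changes which stay in this class. Logarithmic structures are fs and fiber products are saturated. Let $f\colon X\to B$ be a log regular morphism \cite{MT}, with $B$ log regular. Any toroidal morphism of varieties is an example.

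The principalization algorithms of \cite{ATW20} and \cite{ABTW25} lead to $\QQ$-ideals $(t_1^{a_1},\ldots,t_k^{a_k},\cI_\infty^{1/d})$, where $\cI_\infty$ is stable under relative logarithmic derivations. Before blowing up such an object one has to modify $B$ so that $\cI_\infty$ becomes monomial. We first describe these objects without assuming that any derivations exist.

Let $\Omega=\Omega_{X/B}$ be the sheaf of logarithmic differentials. For a geometric point $x$, let $(\hO_x,\fm)$ be the completed strict henselization. An ideal $N\subset\hO_x$ is \emph{invariant} if the differential maps $N$ to zero in $\Omega\otimes\hO_x/(N+\fm^n)$ for every $n$. Functions $t_1,\ldots,t_k$ are \emph{relative parameters} if the $dt_i$ are linearly independent at every point of $H=V(t_1,\ldots,t_k)$. A $\QQ$-ideal $J$ is a \emph{center} if, \'etale locally on $X$, there are relative parameters $t_i$ and weights $a_i\in\QQ_{>0}$ such that $V(J)\subset H$ and at each geometric point $x$ of $H$
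\begin{equation}\label{Eq:center}
J\hO_x=(t_1^{a_1},\ldots,t_k^{a_k},N^{1/d})\qquad\text{with $N$ invariant.}
\end{equation}
We allow $k=0$ and $N=0$. The objects $J$ and $J^w$ of \cite[Proposition 1.2.1]{ATW25} are centers, by Lemma \ref{Lem:abundance}.

A center is \emph{submonomial} if it is \'etale locally $(t_1^{a_1},\ldots,t_k^{a_k},M^{1/d})$ with $M$ a monomial ideal. Put $\sigma_x=\Hom(\overline M_{X,x},\RR_{\geq0})$. For $x\in V(J)$ and $w\in\sigma_x$, let $\phi_x(w)$ be the minimum of $w(m)/d$ over the monomials $m\in M$, so $\phi_x=\infty$ if $M=0$. For $x\notin V(J)$ put $\phi_x=0$. We say that $J$ is \emph{prepared} at $x$ if it is submonomial near $x$ and every face of the cone
$$\hat\sigma_x=\{(w,e)\in\sigma_x\times\RR : 0\leq e\leq\phi_x(w)\}$$
maps onto a face of $\sigma_{f(x)}$. The condition on faces ensures that $X$ and the blowup of $J$ are both exact over $B$.

A \emph{model} of a scheme $B$ is a projective birational morphism $B'\to B$ of log schemes with $B'$ log regular. The boundary of $B'$ may be larger than the preimage of the boundary of $B$. For a stack we ask for this \'etale locally on $B$. We write $X_{B'}=X\times_BB'$.

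\subsection{Results}
\begin{theorem}\label{Th:main}
To every log regular morphism $f\colon X\to B$ with $B$ log regular, and every center $J$ on $X$, one can attach a model $B'\to B$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The center $J\cO_{X_{B'}}$ is prepared. In particular it is submonomial, and $X_{B'}\to B'$ is exact.
\item $B'\to B$ is an isomorphism over an open $U\subset B$ if and only if $J$ is prepared over $U$.
\item If $\tilde B\to B$ is log regular and saturated, the model attached to the pullback of $(X,J)$ is $B'\times_B\tilde B$.
\item If $\tilde X\to X$ is log regular, exact and surjective, the model attached to $(\tilde X,J\cO_{\tilde X})$ is $B'$.
\end{enumerate}
\end{theorem}

The base changes in (iii) include all strict regular morphisms, and also semistable families such as $s=uv$. Applying the theorem at each step of the algorithm of \cite{ATW20} gives:

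\begin{corollary}\label{Cor:reduction}
Let $B$ be log regular.
\begin{enumerate}[\rm(i)]
\item Let $X\to B$ be a relative logarithmic orbifold with abundance of derivations, and $\cI\subset\cO_X$ an ideal. There is a model $B'\to B$ over which the principalization of \cite[Theorem 1.2.6]{ATW20} succeeds, and which is functorial as in {\rm(iii)} and {\rm(iv)} above. It is an isomorphism over any open set over which $X\to B$ is exact and $\cI=\cO_X$.
\item Let $g\colon Z\to B$ be an integral logarithmic morphism of finite type, which is log smooth of one fixed relative dimension at the generic points of $Z$. There are a model $B'\to B$ and a proper morphism of stacks $Z'\to Z_{B'}$ with $Z'\to B'$ log smooth and exact. The preimage of the log smooth locus of $g$ is left unchanged by $Z'\to Z_{B'}$ and is dense in $Z'$. The morphism $B'\to B$ is an isomorphism over any open set over which $g$ is log smooth. Both $B'$ and $Z'$ commute with saturated log regular base change.
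\end{enumerate}
\end{corollary}

Part (ii) applies, for example, to any generically smooth family of varieties, with the logarithmic structure pulled back from the base. How much functoriality survives for non-proper families was asked in \cite[Section 1.2.15]{ATW20}.

One would like Theorem \ref{Th:main}(iii) for all log regular base changes. This is false. Saturated morphisms are flat and have reduced fibers, and neither condition can be dropped. To state this, call a \emph{rule} any way of attaching to each center on a log smooth morphism of complex toroidal varieties a model which makes it submonomial, compatibly with strict smooth base change.

\begin{proposition}\label{Prop:sharp}\leavevmode
\begin{enumerate}[\rm(i)]
\item No rule commutes with the log \'etale base change $(x,y,z)\mapsto(xy,y,z)$ of $\mathbb A^3$, with boundary $xy=0$.
\item No rule commutes with all the Kummer covers $(x,z)\mapsto(x^m,z)$ of $\mathbb A^2$, with boundary $x=0$.
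\item There is an ideal on $X=B=\mathbb A^3$, monomial on a dense open set $U$, which is not monomial on any model that is an isomorphism over $U$.
\item There are a proper log \'etale morphism $X\to\mathbb A^3$ and a closed point of $X$ whose ideal has no relative principalization over any model that is an isomorphism away from the image of this point.
\end{enumerate}
\end{proposition}

Part (iii) explains why Theorem \ref{Th:main}(ii) refers to prepared centers rather than submonomial ones. In \cite[Remark 1.2.7(iv)]{ATW20} the authors wish for a base change supported on $\overline{f(V(\cI))}$. Corollary \ref{Cor:reduction}(i) provides one for exact $f$, and part (iv) shows that in general there is none.

\subsection{Remarks}
The closest earlier result is that of Abramovich, Temkin and W{\l}odarczyk \cite[Proposition 1.2.1]{ATW25}, where $f$ is proper and integral, $B$ is regular, and the base changes are regular. Their modification is trivial over the principality locus of $\cI_\infty$. Ours is too, if principal is understood as generated by a monomial. Some such reading is necessary when $B'$ is log regular, as one sees from the ideal of a cusp on $X=B=\mathbb A^2$. Non-functorial monomialization is proved in \cite[Section 3]{ATW20}. For making a morphism exact or integral see \cite{AK,FKato}, and \cite{Molcho} for a universal construction in the proper case.

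The proof in \cite{ATW25} flattens the Rees algebra of $J$ over $B$, using \cite{McQuillan,Rydh}. Flattening theorems need morphisms of finite type, so we argue differently. A point $x\in X$ determines a universal modification $Y_x$ of the formal germ of $B$ at $f(x)$. We use it at suitable generic points of the unprepared locus, extend to $B$ by taking closures, and conclude by noetherian induction on $X$. Flattening enters only to dominate a proper birational morphism by a blowup.

Several ideas are borrowed. The localization method comes from \cite{Temkin}, and closures are used similarly in \cite{Rydh}. Lemma \ref{Lem:generators} is a variant of \cite[Proposition 3.4.5]{ATW20}. The modification $Y_x$ is a formal analogue of the quotients of \cite{KSZ,AH}.

For $k=0$ our hypothesis is also necessary. Suppose a $\QQ$-ideal $J$ becomes monomial under $\pi\colon X_{B'}\to X$. Represent a power of its pullback by an integrally closed monomial ideal $M$. Then $N=\pi_*M$ represents that power of $J$. Since $dM\subset M\pi^*\Omega$ and $\Omega$ is flat, the projection formula gives $dN\subset N\Omega$, so $J$ is a center.

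We do not know whether compatibility with Kummer covers can be recovered by allowing $B'\to B$ to be non-representable.

\section{Cones and invariant ideals}
Until the end of Section \ref{Sec:monomialization}, $X$ and $B$ are schemes. Points are geometric whenever their cones or completions are used, and $b=f(x)$.

The scheme $X$ is log regular, hence normal \cite{MT,Kato}. By Popescu's theorem $\Omega$ is flat, and for log regular $\tilde X\to X$ the map $\Omega_{X/B}\otimes k(\tilde x)\to\Omega_{\tilde X/B}\otimes k(\tilde x)$ is injective. Also $\Omega$ commutes with base change. Hence centers pull back to centers under both kinds of morphism.

\subsection{Cones}
Call a linear map of rational polyhedral cones \emph{equidimensional} if it maps every face onto a face. We use the following standard facts \cite{Ogus,Nakayama,Tsuji}.
\begin{enumerate}
\item[(C1)] The morphism $f$ is exact at $x$ if and only if $\sigma_x\to\sigma_b$ is onto. The faces of $\sigma_x$ are the cones of the generizations of $x$, so $f$ is exact near $x$ if and only if $\sigma_x\to\sigma_b$ is equidimensional. Integral morphisms are exact.
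\item[(C2)] A point of $X\times_BS$ above $x$ and $y$ has cone $\sigma_x\times_{\sigma_b}\sigma_y$, whose faces are fiber products of faces. If $X\to B$ or $S\to B$ is exact, there is a point above any pair $x,y$ lying over $b$.
\item[(C3)] A saturated log regular morphism is flat, has reduced fibers, and is strict at the generic points of its fibers. Saturated base change along it agrees with ordinary base change.
\end{enumerate}

\begin{lemma}\label{Lem:linear}
A surjection of cones $\pi\colon\tau\to\sigma$ is equidimensional if and only if, for each rational linear form $q$, the function $g(v)=\inf\{q(w):w\in\tau,\ \pi(w)=v\}$ is linear on $\sigma$ or identically $-\infty$.
\end{lemma}
\begin{proof}
A face of $\tau$ is the zero set of some $q\geq0$, and its image is the zero set of $g\geq0$. This is a face if $g$ is linear.

Conversely, let $\pi$ be equidimensional. If $q$ is negative somewhere on $\pi^{-1}(0)$ then $g=-\infty$. Otherwise $g$ is finite, convex and piecewise linear. Choose a linear $p\leq g$ which equals $g$ on a cone of full dimension. The zero set of $q-p\pi\geq0$ is a face of $\tau$, with image $\{g=p\}$. This image is a face of full dimension, so $g=p$.
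\end{proof}

By a \emph{valuation} of a ring we mean a semivaluation with values in $[0,\infty]$ which is finite on monomials. Valuations extend along faithfully flat homomorphisms and along finite extensions. A valuation $\nu$ of $\hO_x$ induces a point $\bar\nu\in\sigma_x$, and every point arises in this way.

A $\QQ$-ideal is locally of the form $I^{1/d}$, and $\QQ$-ideals are compared through the numbers $\nu(I^{1/d})=\nu(I)/d$. Inclusions can be tested after a faithfully flat extension, and an inclusion valid at a point is valid nearby. On a domain it suffices to use valuations which are finite on nonzero elements. A $\QQ$-ideal of $\hO_x$ is monomial exactly when its values are $\phi(\bar\nu)$, where $\phi$ is a concave rational piecewise linear function or $\phi=\infty$.

\subsection{Formal coordinates}\label{Sec:formal}
Recall that $f$ has \emph{abundance of derivations} if every logarithmic $B$-derivation $\cO_x\to k(x)$ lifts to $\cD_{X/B,x}$. This holds for log smooth morphisms.

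\begin{lemma}\label{Lem:abundance}
If $f$ has abundance of derivations, every ideal $N\subset\hO_x$ which is stable under $\cD_{X/B,x}$ is invariant.
\end{lemma}
\begin{proof}
Put $L=\hO_x/(N+\fm^n)$ and consider the evaluation map $\Omega\otimes L\to\prod_{\partial\in\cD_{X/B,x}}L$. By flatness, the socle of the source is $\Omega$ tensored with the socle of $L$. By abundance the map is injective on this socle, so it is injective. It sends $dg$ to zero for $g\in N$.
\end{proof}

Suppose now that $f$ is exact near $x$. Put $A=\hO_b$ and $R=\hO_x$, with algebraically closed residue fields $\kappa\subset\ell$ and characteristic monoids $P\subset Q$. Since $R^\times$ is divisible, a chart $P\to A$ extends to a chart $Q\to R$, written $q\mapsto u^q$. Choose compatible coefficient fields. By \cite[Theorem 3.2]{Kato} and the log regularity of $f$,
$$A=\kappa[[P]][[s]]\ \subset\ R=\ell[[Q]][[s,t]]$$
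for tuples of variables $s$ and $t$. The tuple $t$ can be chosen to contain any given relative parameters vanishing at $x$.

Let $P_1=Q\cap P^\gp_\QQ$, which is a Kummer extension of $P$ by exactness. The ring $A_1=\kappa[[P_1]][[s]]$ is obtained from $A$ by adjoining all roots of monomials of $A$ which lie in $R$. It is therefore independent of the choices. The extension $\Frac A_1/\Frac A$ is finite Galois. Split $Q^\gp=P_1^\gp\oplus\Lambda$ and put
$$C=A_1\otimes_{\QQ[P_1]}\QQ[Q].$$
This is a finitely generated $\Lambda$-graded algebra with $C_0=A_1$. Its homogeneous elements have the form $hu^q$, with $q\in\Lambda$ and $h\in A_1[u^{-P_1}]$. Every proper homogeneous ideal lies in the maximal ideal $\fn=(s,u^{Q\smallsetminus0})$, and the completion at $\fn$ is $\kappa[[Q]][[s]]$. So $R$, and its quotient by any relative parameters, are regular and faithfully flat over $C_\fn$. In particular their spectra are log regular and exact over $\Spec A_1$.

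\begin{lemma}\label{Lem:lift}
Let $v$ be a valuation of $A$ or of $A_1$, and let $w\in\sigma_x$ lie over $\bar v$. Then $v$ extends to a valuation $\nu$ of $R$ with $\bar\nu=w$. In particular, generizations lift along exact log regular morphisms.
\end{lemma}
\begin{proof}
We may assume $v$ is defined on $A_1$. The formula $\nu(\sum h_qu^q)=\min_q(v(h_q)+w(q))$ defines a valuation of $C$ which induces $v$ and $w$. The ideal $\{\nu>0\}$ is homogeneous, so it lies in $\fn$. Hence $\nu$ extends to $C_\fn$, and then to $R$. Finally, every prime of $A$ is the center of some $v$.
\end{proof}

\begin{lemma}\label{Lem:generators}
An invariant ideal $N\subset R$ is generated by homogeneous elements of $C$.
\end{lemma}
\begin{proof}
Ideals of $R$ are closed, so $N$ is stable under every continuous logarithmic $A$-derivation of $R$. It is thus stable under $g\mapsto\sum_\alpha(-t)^\alpha\partial_t^\alpha g/\alpha!=g|_{t=0}$. Applying this to the derivatives of $g\in N$, we see that all its Taylor coefficients in $t$ lie in $N$. So $N$ is extended from an ideal $N_0$ of $R_0=\ell[[Q]][[s]]$.

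Consider the image of $N_0$ in $R_0/\fm^n=\ell\otimes_\kappa C/\fn^n$. It is stable under the derivations $u^q\mapsto\chi(q)u^q$, for $\chi\in\Hom(Q^\gp/P_1^\gp,\QQ)$, so it is graded. It is also stable under the $\kappa$-derivations of $\ell$. These must kill the entries of its reduced echelon basis, and so the entries lie in $\kappa$. Hence $N_0+\fm^n=I_nR_0$ for a homogeneous ideal $I_n\supset\fn^n$ of $C$, and $I_{n+1}+\fn^n=I_n$.

Each graded piece of $C$ is finite over $A_1$, and consists of all series of that degree in $\kappa[[Q]][[s]]$. By successive approximation, a homogeneous element of $I_n$ is congruent modulo $\fn^n$ to an element of $I=\bigcap_m I_m$. So $N_0+\fm^n=IR_0+\fm^n$ for all $n$, and $N_0=IR_0$.
\end{proof}

\begin{lemma}\label{Lem:part}
If $f$ is exact near $x\in V(J)$, the $\QQ$-ideal $N_x:=N^{1/d}$ in \eqref{Eq:center} depends only on $J$. The following are equivalent: $J$ is submonomial near $x$; $N_x$ is monomial; $J|_H$ is monomial at $x$. When they hold, $\phi_x$ is the function describing both $N_x$ and $J|_H$.
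\end{lemma}
\begin{proof}
Let $N'^{1/d'}$ come from a second presentation. On $H$ it is contained in $J|_H=N^{1/d}|_H$. Both $N$ and $N'$ are extended from $C_\fn$, over which $\hO_{H,x}$ is faithfully flat. So $N'^{1/d'}\subset N^{1/d}$, and equality follows by symmetry. Faithful flatness also shows that $N^{1/d}$ equals a monomial $\QQ$-ideal as soon as it does so on $H$. Since monomial ideals are invariant, the remaining claims follow.
\end{proof}

\subsection{Prepared centers}
\begin{lemma}\label{Lem:prepared}\leavevmode
\begin{enumerate}[\rm(a)]
\item The locus where $J$ is prepared is open, and contains the fibers over the generic points of $B$.
\item Preparedness at a point is preserved by any base change $S\to B$ with $S$ log regular.
\item Let $p\colon\tilde X\to X$ be an exact log regular morphism over $B$, or the base change of a saturated log regular morphism $\tilde B\to B$. Then $J\cO_{\tilde X}$ is prepared at $\tilde x$, over $B$ or $\tilde B$ respectively, if and only if $J$ is prepared at $x=p(\tilde x)$.
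\end{enumerate}
\end{lemma}
\begin{proof}
(a) The cones $\hat\sigma$ at points near $x$ are faces of $\hat\sigma_x$, which gives openness. Over a generic point of $B$ we have $\sigma_b=0$ and $A_1=\kappa$, so $N_x$ is monomial by Lemma \ref{Lem:generators}.

(b) The new cone is $\hat\sigma_x\times_{\sigma_b}\sigma_y$, and equidimensional maps are stable under pullback.

(c) In both cases $p$ is exact and log regular. Let $\tau$ be a cone mapping to $\sigma_x$, and $\tilde\tau=\tau\times_{\sigma_x}\sigma_{\tilde x}$. Then $\tilde\tau\to\tau$ is surjective and equidimensional. So $\tau\to\sigma_b$ is equidimensional if and only if $\tilde\tau\to\sigma_b$ is. In the second case this is also equivalent to $\tilde\tau\to\sigma_{\tilde b}$ being equidimensional, by pullback in one direction and composition in the other.

Taking $\tau=\sigma_x$, we may assume that both morphisms to the base are exact. Taking $\tau=\hat\sigma_x$, we are left to show that $N_x$ is monomial when $N_{\tilde x}=N_x\hO_{\tilde x}$ is monomial, say with function $\tilde\phi$. Lemma \ref{Lem:lift}, applied to $p$, gives $\nu(N_x)=\tilde\phi(\tilde w)$ for every valuation $\nu$ of $\hO_x$ and every $\tilde w$ above $\bar\nu$. So $\tilde\phi$ descends to a function on $\sigma_x$, again concave and rational piecewise linear or infinite, which describes $N_x$.
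\end{proof}

\section{Localization on the base}\label{Sec:localization}
We will run the same induction twice: first with $J=\cO_X$, for which prepared means exact, and then with the given center.

\subsection{Leading points}
For a model $S\to B$, let $W(S)\subset X$ be the image of the locus in $X_S$ where $J$ is not prepared. It is closed, since $X_S\to X$ is proper. Put $T(S)=\overline{f(W(S))}$. By Lemma \ref{Lem:prepared}(a) this is nowhere dense in $B$. A \emph{leading point} is a generic point of $W(S)$ which lies over a generic point of $T(S)$. There are finitely many, and at least one above each generic point of $T(S)$.

Fix a geometric point above each generic point $\eta$ of $T(S)$, and put $A=\hO_\eta$ and $\hS=S\times_B\Spec A$. An ideal on $\hS$ is \emph{vertical} if it contains a power of $\fm_A$. Suppose that we attach a vertical ideal $K_x$ to each geometric leading point $x$ above $\eta$. We call this assignment \emph{natural} if $K_{\tilde x}$ is the pullback of $K_x$ whenever a leading point $\tilde x$ maps to a leading point $x$ under a morphism as in Theorem \ref{Th:main}(iii) or (iv). This includes isomorphisms of geometric points.

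For a natural assignment, the absolute Galois group of $k(\eta)$ permutes the ideals $K_x$, with finitely many orbits. A vertical ideal comes from some $S\times_B\Spec A/\fm_A^n$. It is therefore defined over a finite \'etale extension of $\cO_{B,\eta}/\fm_\eta^n$, and its orbit is finite. So the product of the \emph{distinct} ideals $K_x$ is defined, and descends to an ideal $K_\eta$ on $S\times_B\Spec\cO_{B,\eta}$. Let $K(S)\subset\cO_S$ be the ideal of the schematic image of
$$\coprod_\eta V(K_\eta)\longrightarrow S.$$
Its zero locus lies over $T(S)$, and it restricts to $K_\eta$ over $\Spec\cO_{B,\eta}$.

\begin{lemma}\label{Lem:closure}
For a natural assignment, $K(S)$ commutes with the base changes of Theorem \ref{Th:main}{\rm(iii)} and is unchanged by the covers of Theorem \ref{Th:main}{\rm(iv)}.
\end{lemma}
\begin{proof}
In both cases the new set $\tilde W$ is the preimage of $W=W(S)$, by Lemma \ref{Lem:prepared}(c) and (C2). For a cover, $T=T(S)$ is unchanged. Generizations lift, so the generic points of $\tilde W$ map onto those of $W$. Hence the set of ideals $K_x$ is unchanged.

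For a base change, flatness shows that $\tilde T$ is the preimage of $T$. Its generic points $\tilde\eta$ are the generic points of the fibers $\tilde B_\eta$. By flatness again, the leading points above $\tilde\eta$ are the generic points of the products $x\times_\eta\tilde\eta$, with $x$ a leading point. So the ideals $K_{\tilde x}$ are exactly the pullbacks of the ideals $K_x$. Distinct ideals remain distinct by faithful flatness, and thus $K_{\tilde\eta}$ is the pullback of $K_\eta$.

Schematic images commute with flat base change. It remains to see that all associated points of $V(K_\eta)\times_B\tilde B$ lie over the points $\tilde\eta$. This holds because that scheme is flat over $V(K_\eta)$, with fibers obtained from the reduced scheme $\tilde B_\eta$ by field extension.
\end{proof}

\subsection{The induction}\label{Sec:induction}
Suppose that from $S$ and $K(S)$ we construct a model $S'\to S$, compatibly with saturated log regular base change, with $S'=S$ if $K(S)=\cO_S$. Suppose also that $J$ is prepared at every point of $X_{S'}$ above a leading point. By Lemma \ref{Lem:prepared}(b) we have $W(S')\subset W(S)$, and the inclusion is strict unless $W(S)$ is empty.

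Since $X$ is noetherian, iteration from $S=B$ stabilizes at a model on which $J$ is prepared. By Lemma \ref{Lem:closure} this model satisfies (iii) and (iv) of Theorem \ref{Th:main}. It equals $B$ if $J$ is already prepared, so (ii) follows from (i) and (iii).

\section{Exactness}\label{Sec:exact}
Here we prove Theorem \ref{Th:main} for $J=\cO_X$, using only logarithmic blowups.

\subsection{Subdividing away from the boundary}
Let $\Sigma$ be a subdivision of a cone $\sigma$. Call a function $\psi\colon\sigma\to\RR_{\geq0}$ \emph{admissible} if it is rational piecewise linear, concave on each cone of $\Sigma$, and zero on $\partial\sigma$. A sum of admissible functions is linear on a subcone of a cone of $\Sigma$ only if each summand is.

\begin{lemma}\label{Lem:subdivide}
Let $\tau\subset\sigma$ be a rational polyhedral cone such that $\tau\cap\partial\sigma$ is a union of cones of $\Sigma$. There is an admissible $\psi$ such that $\tau$ is a union of cones in every refinement of $\Sigma$ on whose cones $\psi$ is linear.
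\end{lemma}
\begin{proof}
We use three rational piecewise linear functions, each concave on the cones of $\Sigma$. Write $\tau=\{m_1\geq0,\ldots,m_r\geq0\}$ and put $\rho=\min(0,m_1,\ldots,m_r)$. Let $\delta\geq0$ vanish exactly on $\partial\sigma$, and let $\mu\geq0$ vanish exactly on $\tau\cap\partial\sigma$. These exist: a subfan defines an open subset of the toric variety of $\Sigma$, and one takes the function of the reduced ideal of its complement.

If $g$ and $h\geq0$ are piecewise linear and $g\geq0$ wherever $h=0$, then $g+nh\geq0$ for large $n$. One checks this on the rays of a common subdivision. We can therefore choose positive integers $n_1,n_2,n_3$ in turn so that
\begin{align*}
\rho+n_1\mu&\geq0&&\text{on }\partial\sigma,\\
\rho+n_1\mu+n_2\delta&\geq0&&\text{on }\sigma,\\
n_1\mu+n_2\delta&\leq(n_3-1)\delta&&\text{on }\tau.
\end{align*}
Then $\psi=\min(\rho+n_1\mu+n_2\delta,\ n_3\delta)$ is admissible, and equals $\rho+n_1\mu+n_2\delta$ near $\tau\smallsetminus\partial\sigma$.

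Let $\xi$ be a cone of the refinement whose relative interior $\xi^\circ$ meets $\tau$. We must show that $\xi\subset\tau$. If $\xi\subset\partial\sigma$ this follows from the hypothesis. Otherwise $\xi^\circ$ is disjoint from $\partial\sigma$. Near a point of $\tau\cap\xi^\circ$, the linear function $\psi|_\xi$ is a sum of three concave functions, so $\rho|_\xi$ is linear there. As $\rho\leq0$ and $\rho$ vanishes at the point, it vanishes nearby. Hence $\tau\cap\xi^\circ$ is open and closed in $\xi^\circ$.
\end{proof}

\subsection{Proof of exactness}
Let $S\to B$ be a composition of logarithmic blowups. The locus where $X_S\to S$ is not locally exact is a union of strata, and $X_S\to B$ is log regular. So a generic point $\eta$ of $T(S)$ is a generic point of a stratum. Thus $A=\kappa[[P]]$, and $\hS$ is given by a subdivision $\Sigma$ of $\sigma=\sigma_\eta$. For a leading point $x$ above $\eta$, let $\cT_x$ be the set of images in $\sigma$ of the faces of $\sigma_x$.

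We claim that each $\tau\in\cT_x$ satisfies the hypothesis of Lemma \ref{Lem:subdivide}. Since $\tau\cap\partial\sigma$ is a union of members of $\cT_x$, we may assume $\tau\subset\partial\sigma$. Then $\tau$ is the image of $\sigma_{x_1}$, where $x_1$ is a generization of $x$ lying over a proper generization of $\eta$. In particular $x_1\notin W(S)$. A cone $\xi\in\Sigma$ with $\xi^\circ\cap\tau^\circ\neq\emptyset$ gives a point of $X_S$ above $x_1$ with cone $\sigma_{x_1}\times_\sigma\xi$. Exactness at this point says that $\xi\subset\tau$. Such cones cover $\tau^\circ$, hence $\tau$, proving the claim.

There are countably many isomorphism classes of triples $(P,\Sigma,\cT)$ of this kind, and each has a finite automorphism group. For each class we fix a function once and for all, as follows. Choose a function from Lemma \ref{Lem:subdivide} for each $\tau\in\cT$, add up all their translates under automorphisms, and scale the sum so that its linear pieces are integral. The function fixed for $(P,\Sigma,\cT_x)$ defines a monomial ideal $K_x$ on $\hS$. It is vertical because the function vanishes on $\partial\sigma$. The assignment is natural, since the triple is unchanged by exact covers and, by (C3), by saturated base change.

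The ideal $K(S)$ is monomial. Indeed, the end of the proof of Lemma \ref{Lem:closure} shows that the closure defining it commutes with strict regular base change. So we may replace $B$ by some $\Spec\hO_b$. This is strict and regular over an affine toric variety, with a bijection on strata. In the toric case the closure of a torus-invariant subscheme is torus-invariant.

Let $S'$ be the logarithmic blowup of $K(S)$. Each $K_x$ becomes invertible, so each $\tau\in\cT_x$ is a union of cones of the new subdivision $\Sigma'$. A point of $X_{S'}$ above $x$ has cone $\sigma_x\times_\sigma\xi$ with $\xi\in\Sigma'$. The image of one of its faces is $\tau\cap\xi'$, with $\tau\in\cT_x$ and $\xi'$ a face of $\xi$. This is a convex union of faces of $\xi$, hence a face. So Section \ref{Sec:induction} applies, and proves the theorem for $J=\cO_X$.\qed

\section{Monomialization}\label{Sec:monomialization}
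The model of Section \ref{Sec:exact} is functorial, and the morphisms in Theorem \ref{Th:main}(iii) and (iv) keep their properties after base change to it. So we now assume that $f$ is exact.

\subsection{The formal modification}
Fix $x\in V(J)$ with $N_x\neq0$, and use the notation of Section \ref{Sec:formal}. In this section, valuations of $A_1$ are taken to be finite on nonzero elements. By Lemma \ref{Lem:generators},
$$N_x=(h_1u^{q_1},\ldots,h_ru^{q_r})^{1/d},\qquad q_j\in\Lambda,\quad 0\neq h_j\in A_1[u^{-P_1}].$$
For a valuation $v$ of $A_1$, a point $w\in\sigma_x$ above $\bar v$, and $q\in Q^\gp_\QQ$, put
$$\Phi(v,w)=\frac1d\min_{j\leq r}\big(v(h_j)+w(q_j)\big),\qquad c_q(v)=\sup_{w\mapsto\bar v}\big(\Phi(v,w)-w(q)\big).$$
We have $\Phi(v,w)=\nu(N_x)$ for every $\nu$ inducing $v$ and $w$, and such $\nu$ exist by Lemma \ref{Lem:lift}. So $\Phi$ and the $c_q$ are independent of all choices. Since $\Phi\leq c_q+w(q)$ and $c_{q_j/d}(v)\leq v(h_j)/d$,
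\begin{equation}\label{Eq:Legendre}
\Phi(v,w)=\min_{j\leq r}\big(c_{q_j/d}(v)+w(q_j)/d\big).
\end{equation}

Call a fractional $\QQ$-ideal \emph{invertible} if it is locally a rational power of one nonzero rational function. For an ordinary ideal on a normal scheme this agrees with the usual notion. It can be tested on a finite normal cover, and a product is invertible if and only if its factors are.

\begin{lemma}\label{Lem:formal}\leavevmode
\begin{enumerate}[\rm(a)]
\item Either $c_q$ is identically $\infty$, or there is a nonzero fractional $\QQ$-ideal $\fc_q$ of $A_1$ with $c_q(v)=v(\fc_q)$ for all $v$.
\item There is a unique normalized blowup $Y_x\to\Spec A$ with the following property. A birational morphism $Y\to\Spec A$ with $Y$ normal factors through $Y_x$ if and only if all the $\fc_q$ are invertible on the normalization of $Y$ in $\Frac A_1$.
\item If $\tilde x$ maps to $x$ under an exact log regular morphism over $B$, then $Y_{\tilde x}=Y_x$. The formation of $Y_x$ commutes with strict regular base change.
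\end{enumerate}
\end{lemma}
\begin{proof}
(a) Changing $q$ by an element of $P^\gp_\QQ$ changes $c_q$ by the value of a rational power of a monomial, so assume $q\in\Lambda_\QQ$. Extend the list $h_ju^{q_j}$ by the monomials of a set of generators of $Q$, written in the same form. Put $n_j=d$ for $j\leq r$ and $n_j=0$ for $j>r$. Then $c_q(v)$ is the case $n=1$ of
\begin{align*}
c_{n,q}(v)&=\sup\big\{ne-w(q)\ :\ e\in\RR,\ w\in\Hom(\Lambda,\RR),\ n_je-w(q_j)\leq v(h_j)\text{ for all }j\big\}\\
&=\min\Big\{\sum\alpha_jv(h_j)\ :\ \alpha_j\geq0,\ \sum\alpha_j(n_j,q_j)=(n,q)\Big\}.
\end{align*}
The second equality is linear programming duality. It applies because the first program is feasible, $\sigma_x\to\sigma_b$ being onto. The polyhedron of the $\alpha$ does not depend on $v$. If it is empty then $c_{n,q}=\infty$. Otherwise $c_{n,q}$ is the value of the fractional $\QQ$-ideal generated by the elements $\prod h_j^{\alpha_j}$, where $\alpha$ runs through its vertices.

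(b) Subdivide the cone spanned by the vectors $(n_j,q_j)$ into strictly convex rational cones, so that the cone spanned by any subset of these vectors is a union of cones of the subdivision. Fix $v$ and a cone $\xi$ of the subdivision, and take optimal solutions $\alpha$ and $(e,w)$ at a point of $\xi^\circ$. The vectors with $\alpha_j>0$ span a cone containing $\xi$, and their constraints are equalities at $(e,w)$. So $(e,w)$ is optimal on all of $\xi$, and $c_{n,q}(v)$ is linear in $(n,q)\in\xi$.

On a ray with $n=0$ the value is that of a rational power of a monomial, by exactness and Lemma \ref{Lem:linear}. Hence every $\fc_q$ is, up to such a factor, a product of non-negative powers of the finitely many $\fc_{q'}$ attached to the other rays.

Let $\fc\subset A_1$ be an ideal representing a power of the product of these, up to a principal factor. Let $I$ be the product of the Galois conjugates of $\fc$. The $i$-th elementary symmetric function of the conjugates of an element of $I$ lies in $I^i\cap A$. So a power of $I$ has the same integral closure as $\fa A_1$, for some ideal $\fa\subset A$. The normalized blowup of $\fa$ has the required property, and the property determines it.

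(c) In the first case $\tilde A_1$ is finite over $A_1$, and $\tilde\Phi$ is the pullback of $\Phi$. Apply Lemma \ref{Lem:linear} to $\sigma_{\tilde x}\to\sigma_x$ and a form $\tilde q$. The infimum of $\tilde w(\tilde q)$ over the fiber of $w$ is $-\infty$, or is $w(q)$ for some $q\in Q^\gp_\QQ$. Accordingly $\tilde c_{\tilde q}$ is $\infty$ or the pullback of $c_q$. Every $c_q$ occurs, by taking $\tilde q=q$. So the two universal properties agree.

In the second case the same elements $h_ju^{q_j}$ serve at both points, and normalized blowups commute with regular base change.
\end{proof}

\subsection{A criterion for preparedness}
Let $S$ be a model. The log regular scheme $\hS_1=S\times_B\Spec A_1$ is the normalization of $\hS=S\times_B\Spec A$ in $\Frac A_1$. Say that $\fc_q$ is \emph{linear} at $y\in\hS_1$ if $c_q(v)$ is a linear function of $\bar v\in\sigma_y$, for valuations $v$ of $\hO_y$. The monomials of a log regular scheme are the functions which are invertible off the boundary \cite[Theorem 11.6]{Kato}. So $\fc_q$ is linear at $y$ exactly when, near $y$, it is invertible and is trivial off the boundary.

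\begin{lemma}\label{Lem:criterion}\leavevmode
\begin{enumerate}[\rm(a)]
\item If $J$ is prepared at all points of $X_S$ above the image of $y$ in $S$, then every $\fc_q$ is linear at $y$.
\item If every $\fc_q$ is linear at every point of $\hS_1$, then $J$ is prepared at all points of $X_S$ above $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $H$ as in \eqref{Eq:center} near $x$, and put $\cH=\Spec\hO_{H,x}$. The scheme
$$\cH'=\cH\times_BS=\cH\times_{\Spec A_1}\hS_1$$
is strict and regular over $H_S$, and log regular and exact over $\hS_1$. Let $x'\in\cH'$ lie above $y$. By Lemma \ref{Lem:part} and descent of monomiality, as in Lemma \ref{Lem:prepared}(c), $J$ is prepared at the image of $x'$ in $X_S$ if and only if $J\cO_{\cH'}$ is monomial at $x'$ and $\hat\sigma_{x'}\to\sigma_y$ is equidimensional. A valuation $\nu$ of $\hO_{x'}$ which induces $v$ and $w$ satisfies $\nu(J\cO_{\cH'})=\Phi(v,w)$.

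(a) We first find $x'$ above $y$ with $\sigma_{x'}=\sigma_x\times_{\sigma_b}\sigma_y$. Let $b_1\in\Spec A_1$ be the image of $y$, and let $F\subset\sigma_x$ be the preimage of the face $\sigma_{b_1}$. Apply Lemma \ref{Lem:lift} to a valuation centered at $b_1$ and a point of $F^\circ$ above it. The center of the resulting valuation is a point of $\cH$ above $b_1$ with cone $F$. Now (C2) gives $x'$.

By Lemma \ref{Lem:lift} for $\cH'\to\hS_1$, every valuation $v$ of $\hO_y$ and every compatible $w\in\sigma_x$ are induced by a valuation of $\hO_{x'}$. So $\Phi(v,w)=\phi_{x'}(w,\bar v)$. Thus $c_q(v)$ is the supremum of $e-w(q)$ on the fiber of $\hat\sigma_{x'}\to\sigma_y$ above $\bar v$. It is linear by Lemma \ref{Lem:linear}.

(b) A point of $X_S$ above $x$ is the image of a point $x'$ above the closed point of $\cH$, and then $\sigma_{x'}=\sigma_x\times_{\sigma_b}\sigma_y$. By \eqref{Eq:Legendre}, $\nu(J\cO_{\cH'})$ is a minimum of finitely many rational linear functions of $\bar\nu$. So $J\cO_{\cH'}$ is monomial at $x'$.

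Up to a form on $\sigma_y$, a rational linear form on $\hat\sigma_{x'}$ is $ne-w(q)$. If $n>0$, its supremum along the fibers is $nc_{q/n}$, which is linear or $\infty$. If $n\leq0$, it is the supremum of $-w(q)$, which is linear or $\infty$ by exactness. By Lemma \ref{Lem:linear}, $\hat\sigma_{x'}\to\sigma_y$ is equidimensional.
\end{proof}

\subsection{Flattening and resolution}
We use two known functorial constructions.
\begin{enumerate}
\item[(F)] \cite[Theorem A]{Rydh}. For a proper morphism $Y\to V$ of noetherian schemes there is a sequence of blowups of $V$ which makes the strict transform of $Y$ flat. Its centers are disjoint from the open set over which $Y$ is flat, and it is functorial for flat morphisms to $V$.
\item[(R)] \cite[Theorem 1.2.3]{ATW20}. A formally equidimensional, generically log regular log scheme has a log regular modification, which is a blowup and is an isomorphism over the log regular locus. It is functorial for quasi-saturated log regular morphisms, and in particular for saturated ones.
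\end{enumerate}

\begin{lemma}\label{Lem:dominate}
To a proper birational morphism $Y\to V$ of integral schemes one can attach an ideal $K(Y/V)\subset\cO_V$ whose blowup dominates $Y$. It is trivial where $Y\to V$ is an isomorphism, and it commutes with faithfully flat base change.
\end{lemma}
\begin{proof}
Take the sequence given by (F), omitting empty blowups. A flat proper birational morphism is an isomorphism, so the end of the sequence dominates $Y$. If the sequence starts with the blowup $\pi$ of $I$, followed by the blowup of $I'$, replace these two by the single blowup of $I\cdot(\cO_V\cap\pi_*(I^nI'))$. Here $n\geq1$ is the least integer for which the second factor generates $I^nI'$. Repeat until one blowup is left. Each operation commutes with faithfully flat base change.
\end{proof}

\subsection{Proof of monomialization}\label{Sec:proof}
We verify the hypotheses of Section \ref{Sec:induction}.

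{\sc The vertical ideals.} Let $S$ be a model and $x$ a leading point above $\eta$. Since $f$ is exact, $x\in V(J)$ and $N_x\neq0$. A point of $\hS_1$ outside the closed fiber lies over a proper generization of $\eta$, hence over $B\smallsetminus T(S)$. By Lemma \ref{Lem:criterion}(a), all the $\fc_q$ are linear there.

Let $Y$ be the normalized graph of the rational map $\hS\dashrightarrow Y_x$. By Lemma \ref{Lem:formal}(b), $Y\to\hS$ is an isomorphism outside the closed fiber. So
$$K_x=\fm_A\cdot K(Y/\hS)$$
is vertical. This assignment is natural by Lemmas \ref{Lem:formal}(c) and \ref{Lem:dominate}. Here we use that a saturated base change is strict and regular at the points $\tilde\eta$, by (C3).

{\sc The next model.} Let $S^+$ be the blowup of $K(S)$. Give it the direct sum of the logarithmic structure pulled back from $S$ and the one generated by the exceptional Cartier divisor. It is locally integral and of finite type over the Cohen--Macaulay scheme $S$, so it is formally equidimensional. Let $S'\to S^+$ be given by (R). Then $S'\to S$ is a model, is an isomorphism outside $V(K(S))$, and commutes with saturated log regular base change.

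{\sc Preparedness.} On $\hS'=S'\times_B\Spec A$ the ideal $K_x$ is invertible, and its zero locus lies in the boundary. So $\hS'$ dominates $Y_x$, and its closed fiber lies in the boundary. The first fact says that the $\fc_q$ are invertible on $\hS'_1$. They are linear outside the closed fiber, so by the second fact they are trivial off the boundary. Hence they are linear everywhere. By Lemma \ref{Lem:criterion}(b), $J$ is prepared at all points of $X_{S'}$ above $x$. This proves Theorem \ref{Th:main} for schemes.

{\sc Stacks.} By (iv) we may replace $X$ by any \'etale atlas. By (iii) the model constructed over an \'etale atlas of $B$ carries a descent datum. The cocycle condition is automatic, because an isomorphism between two models is unique. The descended model inherits (i)--(iv).\qed

\medskip
For later use we note that, when $f$ is exact, the sets $W(S)$ and the functions $\Phi$ can be computed from $J|_H$. So the model does not change if $X$ is embedded as a suborbifold of another exact $\bar X\to B$, and the equations of $X$ are added to the parameters of $J$.

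\section{Principalization and logarithmically smooth reduction}
\subsection{The algorithm}
We rely on the following properties of the algorithm of \cite{ATW20}, for morphisms with abundance of derivations.
\begin{enumerate}
\item[(P1)] Having constructed $X_i\to X$, the algorithm either ends or produces an object $J_i$, locally $(t_1,\ldots,t_k,\cI_\infty^{1/d})$ with $\cI_\infty$ stable under relative derivations. This is a well-defined $\QQ$-ideal on $X_i$, compatible with passage to a model \cite[Section 1.1, Proposition 1.2.2 and its proof]{ATW25}. If $J_i$ is submonomial, the process continues with its Kummer blowup $X_{i+1}$.
\item[(P2)] The algorithm succeeds over some model. When it succeeds it commutes, up to omitting empty blowups, with base change from any log regular base, with log regular morphisms of relative logarithmic orbifolds, and with suborbifold embeddings of pure codimension \cite[Theorem 1.2.6]{ATW20}.
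\end{enumerate}
In (P1) it is enough for $\cI_\infty$ to be monomial as a $\QQ$-ideal, since it becomes an invertible monomial ideal on the normalized blowup of $H$. As $\QQ$-ideals can be compared after a modification, the compatibilities of (P2) hold for each $J_i$ as soon as it is defined.

\subsection{Proof of Corollary \ref{Cor:reduction}}
(i) The Kummer blowup of a prepared center $(t_1,\ldots,t_k,M^{1/d})$ is exact over the base. Indeed, its logarithmic structure is generated by that of $X$, an equation $\epsilon$ of the exceptional divisor, and the elements $m^{1/d}/\epsilon$ for monomials $m\in M$. So its cones are faces of the cones $\hat\sigma_x$.

Let $B_0$ be the model attached to $(X,\cO_X)$, and $X_0=X_{B_0}$. Suppose $i$ steps have been carried out over a model $B_i$, with $X_i\to B_i$ exact. By (P1) and Lemma \ref{Lem:abundance}, $J_i$ is a center. Let $B_{i+1}\to B_i$ be the model attached to it. Pull the sequence back to $B_{i+1}$ and blow up $J_i$. The result is again exact.

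Suppose the algorithm succeeds in $n$ steps over a model $B_*$. Over a model dominating $B_i$ and $B_*$, our $i$ steps are the first steps of that sequence. So $i\leq n$, and the process ends.

If $J_i$ becomes the unit ideal after a base change, the corresponding model is trivial by Theorem \ref{Th:main}(ii), since $X_i\to B_i$ is exact. So omitting empty blowups does not affect the final model. Functoriality now follows step by step from (P2) and Theorem \ref{Th:main}, and so does the last assertion of (i).

(ii) Choose an \'etale cover $Z_0\to Z$ and a strict closed embedding $Z_0\subset X$, with $X\to B$ log smooth of constant relative dimension. Integrality is an open condition, so after shrinking $X$ we may assume $X\to B$ is integral, hence exact. Let $B'$ be the model given by (i) for the ideal of $Z_0$.

This model is unchanged by \'etale covers of $X$, and by shrinking $X$ around $Z_0$. By (P2) and the remark closing Section \ref{Sec:proof}, it is also unchanged by exact suborbifold embeddings of pure codimension. Two embeddings $Z_0\subset X^{(1)}$ and $Z_0\subset X^{(2)}$ are related by these operations. Namely, \'etale locally the map $Z_0\to X^{(1)}\times_BX^{(2)}$ factors as a strict embedding $Z_0\subset X^{(3)}$ followed by a log \'etale morphism. Near $Z_0$ each projection $X^{(3)}\to X^{(j)}$ is strict and smooth, so its section over $Z_0$ extends \'etale locally to a section over $X^{(j)}$. Thus $B'$ depends only on $g$, and it commutes with saturated log regular base change.

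The principalization succeeds over $B'$, and hence so does the desingularization $Z'\to Z_{B'}$ which is derived from it in \cite[Theorem 1.2.12]{ATW20}. By that theorem it commutes with base change and does not modify the log smooth locus. \'Etale locally, $Z'$ is the strict transform of $Z_0$ in some $X_i$, where it is a suborbifold. So it is exact over $B'$. Finally, over an open set where $g$ is log smooth, the only center is the ideal $(t_1,\ldots,t_k)$ of $Z_0$. This is prepared, so $B'=B$ there.\qed

\section{Examples}
We prove Proposition \ref{Prop:sharp}. In all the examples $\Omega=0$, so every $\QQ$-ideal is a center and submonomial means monomial.

Suppose that a connected algebraic group $G$ acts on $(B,X,J)$. Applying a rule to the action and the projection $G\times B\to B$ shows that $G$ acts on $B'$, preserving each boundary component. In the first two examples the diagonal torus acts, so $B'$ is a toric variety with torus-invariant boundary. The additive group also acts, by $z\mapsto z+cx$, so the strict transform of $z=0$ is not in the boundary.

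\subsection{A non-flat base change}
Let $B=\Spec\CC[x,y,z]$ with boundary $xy=0$, let $X=\{y\neq0\}$, and let $J=(x,z)$. These data are preserved by pullback along $(x,y,z)\mapsto(xy,y,z)$. If the rule commutes with this map, the fan $\Sigma$ of $B'$ is a subdivision of $\RR_{\geq0}^3$ which equals its own pullback under
$$\theta(\alpha,\beta,\gamma)=(\alpha+\beta,\beta,\gamma).$$
The fan contains a ray through some $(a,0,c)$ with $a,c>0$. Otherwise $X_{B'}=X$, with boundary $x=0$, and $J$ would not be monomial.

This ray lies in a two-dimensional cone of $\Sigma$ which is not contained in the facet $\beta=0$. That cone spans a plane $c\alpha+r\beta-a\gamma=0$ for some $r\in\QQ$. The map $\theta^n$ fixes the ray and is a local homeomorphism of the octant near $(a,0,c)$. So for each $n\geq0$ the fan has a cone spanning the plane $c\alpha+(r+nc)\beta-a\gamma=0$. This contradicts the finiteness of $\Sigma$, and proves (i).

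\subsection{Kummer covers}
Let $X=B=\Spec\CC[x,z]$ with boundary $x=0$, and let $B'_m$ be the model attached to $J_m=(x^{1/m},z)$. As above, its fan is a nontrivial subdivision of the quadrant. At the fixed point on the strict transform of $z=0$ the boundary has a single branch. A log regular scheme is regular at such a point. So the ray adjacent to $(0,1)$ is spanned by $(1,c_m)$ for an integer $c_m>0$.

The cover $(x,z)\mapsto(x^m,z)$ pulls $J_m$ back to $J_1$. If it pulls $B'_m$ back to $B'_1$, then $(m,c_1)$ is proportional to $(1,c_m)$, so $m$ divides $c_1$. This cannot hold for all $m$, which proves (ii).

\subsection{The modified locus}
Let $B=\Spec\CC[x,y,z]$ with boundary $xyz=0$, and let $B'$ be a model which is an isomorphism over $z\neq0$. By Lemma \ref{Lem:dominate} it is dominated by the blowup of an ideal $K$ containing some $z^n$. Let $B_n=\Spec\CC[x_n,y_n,z]$ with its toric boundary, mapping to $B$ by $x=z^nx_n$ and $y=z^ny_n$. The pullback of $K$ is generated by $z^n$ and the polynomials $g(0,0,z)$ for $g\in K$, so it is invertible. Hence $B_n\to B$ factors through $B'$, as a morphism of log schemes. Whatever is monomial over $B'$ is therefore monomial over $B_n$.

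The ideal $(x-y,zx)$ equals $(x,y)$ where $z\neq0$. On $B_n$ it becomes $z^n(x_n-y_n,zx_n)$. Consider valuations with value 1 on $x_n$, $y_n$ and $z$. They give this ideal the value $n+1$ or $n+2$, according as $x_n-y_n$ has value 1 or 2. So it is not monomial, even as a $\QQ$-ideal. This proves (iii).

Finally, let $X$ be the logarithmic blowup of $(x,y)$, and $\cI$ the ideal of the point $x/y=1$, $y=z=0$. Then $X_{B_n}$ is the logarithmic blowup of $(x_n,y_n)$, and $\cI$ pulls back to $(x_n/y_n-1,z)$. At the generic point of this curve the logarithmic structure is generated by $z$. A relative principalization over $B'$ would consist of Kummer blowups with monomial centers. After pullback to this point they can only extract roots of $z$, and this does not make an ideal of codimension two monomial. This proves (iv).\qed

\end{document}
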